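\documentclass[12pt]{article}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal{D}}
\newcommand{\All}{\mathcal{J}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Hi}{\mathrm{Hi}}

\title{Dynamically Stable Matching without a Last Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doval (2022) proves that two-sided markets with arrivals over time and irreversible matches have dynamically stable matchings when the horizon and the set of types are finite. I remove both restrictions. For any horizon, type space, and arrival process, a dynamically stable matching exists under the classical conditions that give a single searcher an optimal stopping rule. The matching can be generated by deferred acceptance on truncated lists that depend only on the current state, and it can be supported by rationalizable conjectures. For preferences built from discounting and waiting costs, the impatience that the theorem asks for is also necessary. In finite economies, a dynamically stable matching can be computed in polynomial time for every fixed horizon, while the problem is PSPACE-hard when the horizon is part of the input.
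\end{abstract}

\section{Introduction}

I show that dynamically stable matchings exist in two-sided markets that never close. Dynamic stability, due to \citet{doval}, applies to one-to-one markets in which agents arrive over time and leave for good once they match.\footnote{I refer throughout to the arXiv version of that paper, in which arrivals are stochastic.} It makes two demands. No two agents who are present together should gain by matching with each other. And no agent should be sure to gain by waiting, given that whatever happens from tomorrow on is again dynamically stable. Doval's main theorem is that these demands can be met whenever there are finitely many periods and finitely many types.

Both the definition and the proof work backward from the last period. Many standard models of dynamic matching have no such period. They often have a continuum of types as well \citep{bc}, or waiting costs in place of discounting \citep{bly}. In such markets one would also like the matching to be \emph{stationary}, so that a clearinghouse can run it by looking only at current conditions and at who is waiting.

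Theorem \ref{thm:main} gives existence in this generality. Types lie in an arbitrary measurable space, and arrivals, finitely many per period, may depend on the past arrivals in any way. Preferences need not be exponentially discounted, or even time consistent. The only assumption is the standard one of optimal stopping theory: an agent's best possible payoff is integrable, and matching very late is, in the limit, no better than never matching. The matching obtained is deterministic and stationary. In each period the agents truncate their lists as a function of the current state, and deferred acceptance is run on those lists. The matching also satisfies a strict refinement of dynamic stability: an agent who considers waiting must expect the others to match stably today, given conjectures that they could hold themselves.

Two natural strengthenings of the theorem are false. First, impatience cannot be dropped. Proposition \ref{prop:sharp} characterizes the combinations of discounting and waiting costs under which existence is guaranteed, and they are exactly those that Theorem \ref{thm:main} covers. Second, although the matching follows a stationary rule, the conjectures that support it cannot always follow the same rule (Example \ref{ex:cycle}).

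I then return to finite economies. \citet{doval} observes that her proof yields an algorithm for two periods, and leaves longer horizons open. Theorem \ref{thm:alg} gives an algorithm that runs in polynomial time for every fixed horizon. It also shows that no algorithm is polynomial in the horizon as well, unless $\mathrm{P}=\mathrm{PSPACE}$.

\paragraph{Related literature} The paper draws on three strands of work. The first concerns stability when matching is irreversible. Beyond \citet{doval}, the closest paper is \citet{ds}. They give a consistency condition on conjectures that guarantees existence, and apply it to two solution concepts, one of which, continuation-value-respecting (CVR) dynamic stability, refines Doval's. Their horizon and set of agents are finite. \citet{nss24} refine dynamic stability by iteratively eliminating conjectures, and \citet{nss26} study rationalizable conjectures in static markets with externalities. The refinement I use adapts the ideas of these papers. The device of truncating each list at the agent's worst conjecture comes from \citet{st} and \citet{doval}.

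The second strand studies infinite horizons in markets where agents are assigned repeatedly \citep{gks,liu,bmt}. The existence results there concern other solution concepts, and the agents do not face a once-and-for-all choice of when to match.

The third strand is the theory of dynamic games. I replace backward recursion by self-generation, as in \citet{aps}. The elimination argument is related to the one by which \citet{fp} extend the theorem of \citet{ps} on subgame-perfect $\varepsilon$-equilibria of perfect-information games with upper semicontinuous payoffs. Here the structure of matching gives an exact and stationary solution. The hardness result is a reduction from \citet{kyy}.

\paragraph{Organization} Section \ref{sec:model} sets up the economy and Section \ref{sec:ds} extends dynamic stability to it. Section \ref{sec:main} contains the existence theorem and its limits, and Section \ref{sec:alg} treats computation. The appendices prove the theorems and the proposition.

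\section{Model}\label{sec:model}

Time is indexed by $t=1,2,\dots$. Each agent has a type in a measurable space $X$, which is the disjoint union of the types of side $A$ and the types of side $B$. There is also a public \emph{environment}, which takes values in a measurable space $Z$. Let $X^*$ be the space of finite, possibly empty, lists of types.

A \emph{state} $s\in S=Z\times X^*$ records the environment and the types of the agents available to match, in order of arrival. Write $N(s)$ for the set of these agents. They are named by their positions in the list, and later arrivals are numbered consecutively after them. The first state is drawn from a distribution $G_1$. When the environment is $z$, a transition kernel $G(\cdot\mid z)$ draws a \emph{realization} $e\in Z\times X^*$, which consists of the next environment and the list of newcomers. Let $\mathbb{P}_s$ be the resulting law of the sequence $\omega=(e_1,e_2,\dots)$ of realizations that follow $s$. Independent and identically distributed arrivals correspond to a singleton $Z$. Arbitrary history dependence is obtained by letting $z$ record the date and all past arrivals.

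A measurable relation specifies, for each environment, which types on opposite sides are \emph{compatible}. Let $N_k(s)$ be the set of agents in $N(s)$ who are compatible with $k$. A \emph{spot matching} $\mu$ at $s$ is a set of disjoint compatible pairs. I write $\mu(k)$ for the partner of $k$, and $\mu(k)=k$ if she has none. The next state, $s[\mu,e]$, is obtained by removing the matched agents, appending the newcomers, and updating the environment.

\begin{definition}
A \emph{matching from $s$} is a sequence $m=(m_0,m_1,\dots)$ in which $m_n$ is a measurable function of $(e_1,\dots,e_n)$ whose value is a spot matching at $s_n$. Here $s_0=s$ and $s_{n+1}=s_n[m_n,e_{n+1}]$. A \emph{rule} specifies a matching $m(s)$ from every state, with each $m_n$ jointly measurable in $(s,e_1,\dots,e_n)$. A rule is \emph{stationary} if $m_n=\sigma(s_n)$ for a single function $\sigma$.
\end{definition}

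The continuation of $m$ after $e$ is a matching from $s[m_0,e]$, denoted $m|e$.

Preferences are as follows. Given $s$ and $\omega$, agent $k\in N(s)$ receives $\pi_k(j,n;s,\omega)\in\mathbb{R}$ if she matches with $j$ after $n$ periods, and $\pi_k(\infty;s,\omega)\in[-\infty,\infty)$ if she never matches. These functions are measurable in $(s,\omega)$. The payoff from matching at once, $u_k(j;s)=\pi_k(j,0;s,\omega)$, does not depend on $\omega$. I write $u_k(j)$ when the state is clear, and $U_k(m)$ for the expected payoff of $k$ under a matching $m$ from $s$.

For $n<\infty$, let $\bar\pi_k(n)$ be the largest value of $\pi_k(j,n;s,\omega)$ over the agents $j$ who are in $N(s)$ or arrive within $n$ periods, and who are compatible with $k$ after $n$ periods. It is $-\infty$ if there are none. Let $\bar\pi_k(\infty)=\pi_k(\infty;s,\omega)$.

\begin{assumption}\label{ass}
For every state $s$ and every $k\in N(s)$,
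\[
\mathbb{E}_s\Big[\sup_{0\le n\le\infty}\bar\pi_k(n)^+\Big]<\infty
\qquad\text{and}\qquad
\limsup_{n\to\infty}\bar\pi_k(n)\le\bar\pi_k(\infty)\quad\mathbb{P}_s\text{-a.s.}
\]
\end{assumption}

These are the usual conditions under which $k$ would have an optimal stopping rule if she faced no competitors and were never refused (\citealp{crs}; \citealp[Chapter 3]{ferguson}). They make $U_k(m)$ well defined in $[-\infty,\infty)$. They hold in each of the following cases, where $w_k(j)$ is a Bernoulli utility that depends on the two types and is bounded above for each $k$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Finite horizon.} Matching with $j$ after $n$ periods yields $\delta_k^nw_k(j)$, with $\delta_k\in[0,1]$, and never matching yields $0$. A pair is compatible if both utilities are nonnegative and the date is at most $T$. With finitely many agents, this is the model of \citet{doval}.
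\item \emph{Infinite horizon with discounting.} As in (a), with $T=\infty$ and $\delta_k<1$. The weight $\delta_k^n$ may be replaced by any nonnegative weight that tends to zero, such as $1/(1+n)$.
\item \emph{Waiting costs.} Matching with $j$ after $n$ periods yields $w_k(j)-n\gamma_k$, with $\gamma_k>0$, and never matching yields $-\infty$.
\end{enumerate}
Deadlines and random departures can be added through the compatibility relation.

I use the static notion of \citet{gs} with explicit outside options.

\begin{definition}
Let $N'\subseteq N(s)$, and let $\theta_i\in[-\infty,\infty)$ for $i\in N'$. A spot matching $\mu$ among $N'$ gives $i$ the payoff $u_i(\mu(i))$ if she is matched and $\theta_i$ otherwise. It is \emph{stable for $\theta$} if each $i\in N'$ gets at least $\theta_i$, and no two compatible agents in $N'$ would both get strictly more by matching with each other.
\end{definition}

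\begin{example}\label{ex:main}
Take case (a) with $T=2$ and a common discount factor $1/2$. Agents $a_1,a_2,b_1,b_2$ arrive in period 1 and $b_3$ arrives in period 2. The compatible partners, with utilities in parentheses, are
\[
\begin{array}{lll}
a_1:\ b_3\,(6),\ b_1\,(2); & \quad a_2:\ b_3\,(3),\ b_2\,(2); & \\
b_1:\ a_1\,(1); & \quad b_2:\ a_2\,(1); & \quad b_3:\ a_2\,(2),\ a_1\,(1).
\end{array}
\]
Thus $a_1$ is willing to wait for $b_3$ and $a_2$ is not.
\end{example}

\section{Dynamic Stability}\label{sec:ds}

Without a last period, the recursive definition becomes a fixed-point condition. A \emph{family} $\Sigma$ assigns to each state $s$ a set $\Sigma(s)$ of matchings from $s$, possibly empty. A matching $m$ from $s$ \emph{continues in $\Sigma$} if $m|e\in\Sigma(s[m_0,e])$ for almost every realization $e$. Following Doval, the conjectures open to an agent $k$ who considers waiting form the set $M_\Sigma(k,s)$ of matchings $c$ from $s$ such that
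\begin{enumerate}[label=(\roman*)]
\item $c_0(k)=k$;
\item $c$ continues in $\Sigma$;
\item no two compatible agents who are both matched under $c_0$ strictly prefer each other to their partners.
\end{enumerate}

\begin{definition}\label{def:ds}
A family $\Sigma$ is \emph{self-enforcing}, with conjecture sets $C_k(s)\subseteq M_\Sigma(k,s)$, if for every $s$ and every $m\in\Sigma(s)$:
\begin{enumerate}[label=(DS\arabic*),leftmargin=*]
\item\label{ds1} $m$ continues in $\Sigma$;
\item\label{ds2} each $k\in N(s)$ has a conjecture $c\in C_k(s)$ with $U_k(m)\ge U_k(c)$;
\item\label{ds3} no compatible $i,j\in N(s)$ satisfy both $u_i(j)>U_i(m)$ and $u_j(i)>U_j(m)$.
\end{enumerate}
A matching is \emph{dynamically stable} if it belongs to a self-enforcing family. The family of all such matchings is $\D$.
\end{definition}

\begin{rem}\label{rem:D}
Since $M_\Sigma$ increases with $\Sigma$, the family $\D$ is self-enforcing with $C_k(s)=M_\D(k,s)$. Any matching that satisfies \ref{ds1}--\ref{ds3} relative to $\D$ and $M_\D$ could be added to $\D$ without destroying this property. Hence a matching is dynamically stable if and only if it satisfies \ref{ds1}--\ref{ds3} relative to $\D$ and $M_\D$. This is Doval's recursion, which has a unique solution when $T<\infty$. So in her model the two definitions agree.\footnote{Realizations of probability zero are disregarded. Declaring pairs with a negative utility incompatible changes nothing. Her stable matchings and conjectures never use such pairs, and such pairs cannot block when all payoffs are nonnegative.}
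\end{rem}

Condition (iii) allows $k$ to believe that nobody else will match today, however eager the others are to do so. The next definition requires her to explain their behavior.

\begin{definition}\label{def:strong}
A matching is \emph{strongly dynamically stable} if it belongs to a self-enforcing family whose conjecture sets are \emph{rationalizable}, in the following sense:
\begin{itemize}
\item[(R)] For every $s$, $k\in N(s)$, and $c\in C_k(s)$, there are conjectures $c^i\in C_i(s)$, one for each $i\ne k$, such that $c_0$ is stable among $N(s)\setminus\{k\}$ for the outside options $\theta_i=U_i(c^i)$.
\end{itemize}
\end{definition}

Under (R), nobody is conjectured to leave with a partner who is worse than her own worst conjecture. This is the restriction behind CVR dynamic stability. Condition (R) also restricts who can be conjectured to \emph{stay}, and this matters even with two periods.\footnote{I make no formal comparison with the concept of \citet{nss24}, or with the sophisticated dynamic stability of \citet{ds}.}

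\textbf{Example \ref{ex:main}} (continued). Match $a_1$ with $b_1$ and $a_2$ with $b_2$ in period 1, leaving $b_3$ single. This is dynamically stable. Each of the four agents can conjecture that nobody matches in period 1. Then $a_2$ gets $b_3$ and $a_1$ gets $b_1$ in period 2, which is worse for all four. Since nobody leaves in period 1, this conjecture also meets the CVR restriction.

The matching is not strongly dynamically stable. Waiting gives $a_2$ at most $3/2$ and $b_2$ at most $1/2$. By (R), these two match with each other in every conjecture of $a_1$. Thus $a_1$ is sure to get $b_3$ if she waits, which is worth $3>2$.

\section{Properties}\label{sec:main}

A \emph{truncation} $L$ gives each agent $k$ at each state $s$ a list $L_k(s)\subseteq N_k(s)$, with two properties. If $j$ is listed, so is every $j'\in N_k(s)$ with $u_k(j')\ge u_k(j)$. And each set $\{s:j\in L_k(s)\}$ is measurable. Let $\nu(s,L)$ be the outcome of deferred acceptance on the lists at $s$, with side $A$ proposing and ties broken by order of arrival. Let $m^L$ be the stationary rule that forms $\nu(s,L)$ whenever the state is $s$.

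\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, there are a truncation $L$ and a measurable set of states $S^*$ such that:
\begin{enumerate}
\item $G_1(S^*)=1$, and from any state in $S^*$, whichever spot matching is formed, the next state lies in $S^*$ with probability one;
\item for every $s\in S^*$, the matching $m^L(s)$ is strongly dynamically stable.
\end{enumerate}
\end{theorem}

Case (a) contains Doval's existence theorem. In cases (b) and (c) with independent and identically distributed arrivals, the lists depend only on the queue of types currently waiting. If $S$ is countable and discrete, one can take $S^*=S$ by applying the theorem to a $G_1$ with full support.

The proof is in Appendix \ref{app:main}. It works with lists instead of sets of matchings. Begin with complete lists. Deferred acceptance on these has no blocking pairs, although it may match agents who would rather wait. Now strike $j$ from the list of $k$ if every conjecture consistent with the current lists is better for $k$ than $j$.

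The main step is to show that deferred acceptance on the shorter lists still has no blocking pairs. Suppose the shorter lists are used for $n$ periods and the old ones afterward. The argument of \citet{doval} then applies $n$ times. For an agent left unmatched, the matching itself is a conjecture, so she still lists everyone she prefers to it. Assumption \ref{ass} allows $n$ to go to infinity.

The elimination may go on forever, but each list is finite. Along a decreasing sequence of truncations, the spot matching at any one state is therefore eventually constant. This takes the place of compactness, and it is why no randomization and no topology on types are needed. The limit is stationary because every rule along the way is. To obtain (R), the proof also keeps a second list, of the partners whom an agent could justify turning down.

The next result shows that the limit condition in Assumption \ref{ass} is tight. Fix discount weights $1=d_1\ge d_2\ge\dots>0$ and cumulative waiting costs $0=\kappa_1\le\kappa_2\le\cdots$, with limits $d_\infty$ and $\kappa_\infty$. In a \emph{$(d,\kappa)$-economy}, agent $k$ gets $d_tw_k(j)-\kappa_t$ from matching with $j$ in period $t$ and $-\kappa_\infty$ from never matching, where $w$ is bounded.

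\begin{prop}\label{prop:sharp}
Every $(d,\kappa)$-economy has a dynamically stable matching from almost every initial state if and only if $d_\infty=0$ or $\kappa_\infty=\infty$. When neither holds, existence fails in an economy with three agents.
\end{prop}

In particular, perfect patience is harmless when $T<\infty$ but not when $T=\infty$.

Theorem \ref{thm:main} does not say that the conjectures continue according to $m^L$. That cannot be guaranteed, even with discounting and finitely many agents.

\begin{example}\label{ex:cycle}
Agents $a_1,a_2,b_1,b_2,b_3$ are present at the start and nobody else arrives. The environment starts at $1$ and moves from $1$ to $2$. From $2$ it moves to $1$, $3$, or $4$ with equal probabilities. After $3$ or $4$ the market closes. The compatible pairs are
\[
z=1:\ a_1b_1;\qquad z=2:\ a_2b_2;\qquad z=3:\ a_1b_2;\qquad z=4:\ a_1b_3,\ a_2b_3.
\]
The discount factor is $1/2$ on side $A$ and $0$ on side $B$. All utilities equal $1$, except that $w_{a_1}(b_2)=w_{a_2}(b_3)=100$ and $w_{b_3}(a_1)=2$.

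Suppose a self-enforcing family is nonempty at the initial state and contains only matchings generated by one stationary rule. By \ref{ds3}, $a_1$ and $b_2$ match at $z=3$ if both are present. At $z=4$, $b_3$ takes $a_1$ if she is present, and otherwise $a_2$ if she is. Say that $a_i$ \emph{stops} if the rule matches her at $z=i$ when all five agents are present. At that state her only conjecture is that nobody matches and the rule resumes. So she stops if this conjecture is worth less than $1$, and does not stop if it is worth more.

If $a_2$ stops, waiting gives $a_1$ at most $1/2$. If not, it gives her at least $\frac14\cdot\frac13\cdot100>1$. Hence $a_1$ stops if and only if $a_2$ does.

If $a_1$ does not stop, then $a_2$ never gets $b_3$, and waiting gives her at most $1/2$. If $a_1$ stops, then by waiting $a_2$ returns to $z=2$ two periods later, without $a_1$, with probability $1/3$. By \ref{ds2} she gets at least $100/6$ there, so waiting gives her at least $100/72>1$. Hence $a_2$ stops if and only if $a_1$ does not, a contradiction.
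\end{example}

By Theorem \ref{thm:main}, this economy nevertheless has a stationary, strongly dynamically stable matching.

\section{Computing dynamically stable matchings}\label{sec:alg}

Consider case (a) with $n\ge2$ agents in all. The input consists of the utilities, the discount factors, and the tree of arrival histories of positive probability, together with their probabilities. All numbers are rational, and the tree has $K$ nodes. Exhaustive search is possible in a finite model, so I read Doval's question about $T\ge3$ as one about efficient computation. Preferences are taken as known.

\begin{theorem}\label{thm:alg}
\leavevmode
\begin{enumerate}
\item A dynamically stable matching can be computed in polynomial space with at most $Kn^{2(T-1)}$ runs of deferred acceptance. For each fixed $T$, the running time is polynomial.
\item When $T$ is part of the input, computing a dynamically stable matching is PSPACE-hard. This is so even if arrivals are deterministic, every discount factor is $1/2$, each agent has at most three compatible partners, and the dynamically stable matching is unique.
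\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:alg}. The construction in \citet{doval} needs each agent's worst conjecture, a minimum over exponentially many matchings. The algorithm avoids this minimum. It starts from empty lists and lengthens a list only when the current candidate matching justifies doing so. Feeding candidates back into the conjectures in this way is in the spirit of \citet{hafalir}. Because the matching in part 2 is unique, the lower bound applies to every nonempty refinement of dynamic stability.

\section{Further directions}

Three questions remain. First, Proposition \ref{prop:sharp} rules out exact existence with patient agents, but leaves open whether approximately stable matchings exist for them. Second, I do not know whether the exponent in Theorem \ref{thm:alg} must grow with $T$, or whether the running time can be a function of $T$ times a fixed polynomial. Third, the proof of Theorem \ref{thm:main} uses the fact that a matched agent has no stake in the future. A college that fills its seats over several periods does have one, so many-to-one markets call for a different argument.

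\begin{thebibliography}{99}\small
\bibitem[Abreu et~al.(1990)]{aps} Abreu, D., D. Pearce, and E. Stacchetti (1990): ``Toward a theory of discounted repeated games with imperfect monitoring,'' \emph{Econometrica}, 58, 1041--1063.
\bibitem[Baccara et~al.(2020)]{bly} Baccara, M., S. Lee, and L. Yariv (2020): ``Optimal dynamic matching,'' \emph{Theoretical Economics}, 15, 1221--1278.
\bibitem[Barilla et~al.(2026)]{bmt} Barilla, C., C. Martres, and O. Tercieux (2026): ``Dynamic market design in large economies,'' arXiv:2612.48439.
\bibitem[Burdett and Coles(1997)]{bc} Burdett, K. and M. Coles (1997): ``Marriage and class,'' \emph{Quarterly Journal of Economics}, 112, 141--168.
\bibitem[Chow et~al.(1971)]{crs} Chow, Y. S., H. Robbins, and D. Siegmund (1971): \emph{Great Expectations: The Theory of Optimal Stopping}, Houghton Mifflin.
\bibitem[Doval(2022)]{doval} Doval, L. (2022): ``Dynamically stable matching,'' \emph{Theoretical Economics}, 17, 687--724; arXiv:1906.11391.
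\bibitem[Doval and Schenone(2024)]{ds} Doval, L. and P. Schenone (2024): ``Consistent conjectures in dynamic matching markets,'' arXiv:2407.04857.
\bibitem[Ferguson(n.d.)]{ferguson} Ferguson, T. S. (n.d.): \emph{Optimal Stopping and Applications}, electronic text, UCLA.
\bibitem[Flesch and Predtetchinski(2017)]{fp} Flesch, J. and A. Predtetchinski (2017): ``A characterization of subgame-perfect equilibrium plays in Borel games of perfect information,'' \emph{Mathematics of Operations Research}, 42, 1162--1179.
\bibitem[Gale and Shapley(1962)]{gs} Gale, D. and L. S. Shapley (1962): ``College admissions and the stability of marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.
\bibitem[Gonczarowski et~al.(2019)]{gks} Gonczarowski, Y. A., S. D. Kominers, and R. I. Shorrer (2019): ``To infinity and beyond: A general framework for scaling economic theories,'' arXiv:1906.10333.
\bibitem[Hafalir(2008)]{hafalir} Hafalir, I. E. (2008): ``Stability of marriage with externalities,'' \emph{International Journal of Game Theory}, 37, 353--369.
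\bibitem[Kawase et~al.(2018)]{kyy} Kawase, Y., Y. Yamaguchi, and Y. Yokoi (2018): ``Subgame perfect equilibria of sequential matching games,'' arXiv:1804.10353.
\bibitem[Liu(2020)]{liu} Liu, C. (2020): ``Stability in repeated matching markets,'' arXiv:2007.03794.
\bibitem[Nicol\`o et~al.(2024)]{nss24} Nicol\`o, A., P. Salmaso, and R. D. Saulle (2024): Working paper on dynamic two-sided matching, as described in Doval and Schenone (2024).
\bibitem[Nicol\`o et~al.(2026)]{nss26} Nicol\`o, A., P. Salmaso, and R. D. Saulle (2026): ``Rationalizable behavior in matching with externalities,'' arXiv:2606.28028.
\bibitem[Purves and Sudderth(2011)]{ps} Purves, R. A. and W. D. Sudderth (2011): ``Perfect information games with upper semicontinuous payoffs,'' \emph{Mathematics of Operations Research}, 36, 468--473.
\bibitem[Sasaki and Toda(1996)]{st} Sasaki, H. and M. Toda (1996): ``Two-sided matching problems with externalities,'' \emph{Journal of Economic Theory}, 70, 93--108.
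\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Preliminaries}

A spot matching $\mu$ at $s$ \emph{respects} $L$ if $\mu(i)\in L_i(s)$ for every matched $i$. The spot matching $\nu(s,L)$ respects $L$, is measurable in $s$, and depends on $L$ only through the lists at $s$. By \citet{gs}, it also has the following property.
\begin{itemize}[leftmargin=3em]
\item[(DA)] There are no two participants who list each other and each of whom is either unmatched or strictly prefers the other to her partner.
\end{itemize}

Let $Q(s,\cdot)$ be the law of the next state when the spot matching at $s$ is drawn uniformly from the finitely many available. Define the probability measure
\[
\lambda=\sum_{n\ge0}2^{-n-1}G_1Q^n.
\]
For statements about states, ``a.e.'' refers to $\lambda$. Call a measurable set $S'\subseteq S$ \emph{absorbing} if $\lambda(S')=1$ and $Q(s,S')=1$ for all $s\in S'$. Such a set satisfies part 1 of the theorem. In particular, any matching from a state in $S'$ stays in $S'$ almost surely.

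\begin{lemma}\label{lem:abs}
If each of countably many properties holds at a.e.\ state, there is an absorbing set on which all of them hold.
\end{lemma}
\begin{proof}
Let $S^0$ be a measurable set of full measure on which they all hold, and let $S^{r+1}=\{s\in S^r:Q(s,S^r)=1\}$. Since $\lambda Q\le2\lambda$, induction gives $\lambda(S^r)=1$ for all $r$. The set $\bigcap_rS^r$ is absorbing.
\end{proof}

For matchings from the same state $s$, write $m^r\to m$ if, for $\mathbb{P}_s$-almost every $\omega$ and every $n$, the first $n$ spot matchings of $m^r$ and $m$ coincide for all large $r$.

\begin{lemma}\label{lem:usc}
If $m^r\to m$ and every $m^r$ satisfies \ref{ds3}, then so does $m$.
\end{lemma}
\begin{proof}
Fix $k\in N(s)$ and a typical $\omega$. If $k$ matches under $m$, her realized payoff under $m^r$ is eventually the same as under $m$. If she does not, her matching date under $m^r$, which may be $\infty$, tends to $\infty$. By the second condition of Assumption \ref{ass}, the limit superior of her realized payoffs is then at most her payoff under $m$. The first condition provides an integrable upper bound, so Fatou's lemma gives
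\[
\limsup_{r}U_k(m^r)\le U_k(m).
\]
A pair that violates \ref{ds3} for $m$ would therefore violate it for $m^r$ when $r$ is large.
\end{proof}

\subsection{An operator on lists}

Let $\All=\{(s,k,j):k\in N(s),\ j\in N_k(s)\}$. I identify a system of lists with a subset $J$ of $\All$. For measurable $J$, let
\[
|J|=\sum_{k,j\ge1}2^{-k-j}\,\lambda\{s:(s,k,j)\in J\}\le 1.
\]
A \emph{profile} is a pair $P=(L,R)$, where $L$ is a truncation and $R\subseteq\All$ is measurable. One may read $L_k(s)$ as the partners whom $k$ might accept and $R_k(s)$ as those she might refuse. Let $|P|=|L|+|R|$. Write $P\preceq\tilde P$ if, at a.e.\ state, each list of $P$ is contained in the corresponding list of $\tilde P$. If also $|P|=|\tilde P|$, the two profiles agree at a.e.\ state.

A matching $m$ from $s$ is \emph{$L$-admissible} if, almost surely and for every $n\ge0$, the spot matching $m_n$ respects $L$ and the continuation of $m$ from $s_n$ satisfies \ref{ds3}. By Fubini's theorem, this is the case if and only if $m_0$ respects $L$, $m$ satisfies \ref{ds3}, and $m|e$ is $L$-admissible for almost every $e$.

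Fix $P=(L,R)$. Under a spot matching $\mu$ at $s$, agent $i$ \emph{insists on} $j\in N_i(s)$ if either $i$ is matched and $u_i(j)>u_i(\mu(i))$, or $i$ is unmatched and $j\notin R_i(s)$. A matching $c$ from $s$ is a \emph{$P$-conjecture for $k$} if:
\begin{itemize}
\item $c_0(k)=k$ and $c_0$ respects $L$;
\item no two agents other than $k$ insist on each other under $c_0$;
\item $c|e$ is $L$-admissible for almost every $e$.
\end{itemize}
For a rule $c$, define
\begin{align*}
\Lo_P(c)&=\{(s,k,j)\in\All: c(s)\text{ is a $P$-conjecture for $k$},\ U_k(c(s))\le u_k(j;s)\},\\
\Hi_P(c)&=\{(s,k,j)\in\All: c(s)\text{ is a $P$-conjecture for $k$},\ U_k(c(s))\ge u_k(j;s)\}.
\end{align*}
These sets are measurable. Indeed, the continuation payoffs of a rule, and the probability that it violates admissibility, are integrals of jointly measurable functions against transition kernels. Moreover, $\Lo_P(c)$ is a truncation.

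A countable collection $\mathcal{C}$ of rules defines the profile
\begin{equation}\label{eq:phi}
\Big(\bigcup_{c\in\mathcal{C}}\Lo_P(c),\ \bigcup_{c\in\mathcal{C}}\Hi_P(c)\Big).
\end{equation}
Some countable collection maximizes the size $|\cdot|$ of this profile: take the union of a maximizing sequence. Fix one, and call the resulting profile $\Phi(P)$. By maximality,
\begin{equation}\label{eq:ess}
(\Lo_P(c),\Hi_P(c))\preceq\Phi(P)\quad\text{for every rule }c.
\end{equation}

The operator $\Phi$ is monotone. Suppose $P\preceq\tilde P$, and take an absorbing set on which the inclusions hold. From a state in this set, an $L$-admissible matching is $\tilde L$-admissible, and an agent who insists on $j$ relative to $\tilde P$ also does so relative to $P$. Hence every $P$-conjecture there is a $\tilde P$-conjecture. Then \eqref{eq:phi} and \eqref{eq:ess} give $\Phi(P)\preceq\Phi(\tilde P)$.

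Call $P=(L,R)$ \emph{good} if:
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{g1} at a.e.\ $s$, $L_k(s)\cup R_k(s)=N_k(s)$ for all $k\in N(s)$;
\item\label{g2} at a.e.\ $s$, $m^L(s)$ satisfies \ref{ds3};
\item\label{g3} $\Phi(P)\preceq P$.
\end{enumerate}
The profile $(\All,\All)$ is good. Conditions \ref{g1} and \ref{g3} are immediate, and with complete lists a pair that violates \ref{ds3} contradicts (DA).

For each $k$, let $m^{L,k}$ be the rule that runs deferred acceptance on $L$ without agent $k$ in the first period and follows $m^L$ afterward.

\begin{lemma}\label{lem:conj}
If $P=(L,R)$ is good, then at a.e.\ $s$ the matching $m^L(s)$ is $L$-admissible, and $m^{L,k}(s)$ is a $P$-conjecture for $k$, for each $k\in N(s)$.
\end{lemma}
\begin{proof}
Let $s$ lie in an absorbing set on which \ref{g1} and \ref{g2} hold. The continuation of $m^L(s)$ from $s_n$ is $m^L(s_n)$, which gives the first claim. For the second, it remains to check the condition on insisting. An agent $i\neq k$ who insists on $j$ has $j\in L_i(s)$. If she is matched, this is because $L$ is a truncation. If she is unmatched, it follows from \ref{g1}. So two agents other than $k$ who insisted on each other would contradict (DA).
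\end{proof}

\begin{lemma}\label{lem:step}
If $P$ is good, so is $\Phi(P)$.
\end{lemma}
\begin{proof}
Write $P=(L,R)$ and $\Phi(P)=(L',R')$. Condition \ref{g3} for $\Phi(P)$ follows from monotonicity. By Lemma \ref{lem:conj}, at a.e.\ $s$ every triple $(s,k,j)\in\All$ lies in $\Lo_P(m^{L,k})$ or in $\Hi_P(m^{L,k})$. Together with \eqref{eq:ess}, this gives \ref{g1} for $\Phi(P)$.

To prove \ref{g2}, let $m^{(n)}$ be the rule that uses $\nu(\cdot,L')$ in the first $n$ periods and $\nu(\cdot,L)$ afterward. By Lemma \ref{lem:abs}, there is an absorbing set $S'$ on which:
\begin{itemize}
\item $L'\subseteq L$, $R'\subseteq R$, and $L'\cup R'=\All$;
\item $m^L(s)$ is $L$-admissible;
\item $\Lo_P(m^{(n)})\subseteq L'$ for every $n$.
\end{itemize}
I claim that $m^{(n)}(s)$ is $L$-admissible for all $s\in S'$ and all $n$. This holds for $n=0$. Suppose it holds for $n-1$. Fix $s\in S'$, and let $m=m^{(n)}(s)$ and $\mu=m_0=\nu(s,L')$. Then $\mu$ respects $L'$, and hence $L$. For almost every $e$, the continuation $m|e=m^{(n-1)}(s[\mu,e])$ is $L$-admissible. It remains to verify \ref{ds3} for $m$.

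First, suppose $i$ insists on $j$ under $\mu$, relative to $P$. If $i$ is matched, then $j\in L'_i(s)$ because $L'$ is a truncation. If she is unmatched, then $j\notin R_i(s)$, so $j\notin R'_i(s)$, and again $j\in L'_i(s)$. By (DA), no two agents insist on each other. Therefore $m$ is a $P$-conjecture for every agent whom $\mu$ leaves unmatched.

Now suppose $u_i(j)>U_i(m)$ for some $j\in N_i(s)$. If $i$ is matched, she strictly prefers $j$ to her partner, and $j\in L'_i(s)$. If she is unmatched, then $(s,i,j)\in\Lo_P(m^{(n)})$ by the previous paragraph, and again $j\in L'_i(s)$. A pair that violates \ref{ds3} would thus contradict (DA). This proves the claim.

For $s\in S'$, every $m^{(n)}(s)$ satisfies \ref{ds3} and $m^{(n)}(s)\to m^{L'}(s)$. Lemma \ref{lem:usc} gives \ref{g2} for $\Phi(P)$.
\end{proof}

\begin{lemma}\label{lem:limit}
If $P^1\succeq P^2\succeq\cdots$ are good, so is their componentwise intersection $P$.
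\end{lemma}
\begin{proof}
Write $P^r=(L^r,R^r)$ and $P=(L,R)$. A countable intersection of truncations is a truncation, so $P$ is a profile. We have $\Phi(P)\preceq\Phi(P^r)\preceq P^r$ for all $r$, which gives \ref{g3}.

Take an absorbing set $S'$ on which the lists decrease in $r$ and on which \ref{g1} and \ref{g2} hold for every $r$. At each $s\in S'$ there are finitely many lists, all finite. So the lists of $P^r$ at $s$ equal those of $P$ for all large $r$. This gives \ref{g1}, and it shows that $\nu(s,L^r)=\nu(s,L)$ for all large $r$.

Fix $s\in S'$. Almost surely, all the states visited by $m^L(s)$ lie in $S'$. For $r$ large, $\nu(\cdot,L^r)$ and $\nu(\cdot,L)$ agree at the first $n$ of these states, so the two rules generate the same first $n$ spot matchings. Thus $m^{L^r}(s)\to m^L(s)$, and Lemma \ref{lem:usc} gives \ref{g2}.
\end{proof}

\subsection{Completing the proof}

Let $P^1=(\All,\All)$. Given $P^r$, choose a good profile $P^{r+1}\preceq P^r$ whose size is within $1/r$ of the infimum over all good profiles $\preceq P^r$. Let $P=(L,R)$ be the intersection of this sequence. By Lemmas \ref{lem:limit} and \ref{lem:step}, both $P$ and $\Phi(P)$ are good. Since $\Phi(P)\preceq P\preceq P^r$,
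\[
|\Phi(P)|\ge|P^{r+1}|-1/r\ge|P|-1/r\qquad\text{for all }r.
\]
Hence $\Phi(P)$ and $P$ agree at a.e.\ state. Let $S^*$ be an absorbing set on which they agree and on which the conclusions of Lemma \ref{lem:conj} hold. By \eqref{eq:phi}, the following are true for $s\in S^*$ and $i\in N(s)$.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f1} For each $j\in L_i(s)$, some $P$-conjecture $c$ for $i$ has $U_i(c)\le u_i(j)$.
\item\label{f2} Some $P$-conjecture $c$ for $i$ has $U_i(c)\ge u_i(j)$ for all $j\in R_i(s)$.
\end{enumerate}
For \ref{f2}, apply \eqref{eq:phi} to a best element of $R_i(s)$. If that list is empty, take $m^{L,i}(s)$.

For $s\in S^*$, let $\Sigma(s)$ be the set of $L$-admissible matchings from $s$. Let $C_k(s)$ consist of the $P$-conjectures for $k$, together with the matchings $m\in\Sigma(s)$ that have $m_0(k)=k$. Outside $S^*$, let all these sets be empty. Since $m^L(s)\in\Sigma(s)$ on $S^*$, it suffices to check Definitions \ref{def:ds} and \ref{def:strong}.

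Because $S^*$ is absorbing, all elements of $\Sigma(s)$ and $C_k(s)$ continue in $\Sigma$. Two matched agents who strictly prefer each other would insist on each other, and would also violate \ref{ds3}. So both kinds of element of $C_k(s)$ satisfy (iii), and $C_k(s)\subseteq M_\Sigma(k,s)$.

Let $m\in\Sigma(s)$. It satisfies \ref{ds1} and \ref{ds3}. If $m_0(k)=k$, then \ref{ds2} holds for $k$ with $c=m$. Otherwise $m_0(k)\in L_k(s)$, and \ref{ds2} follows from \ref{f1}.

Finally, to check (R), let $c\in C_k(s)$. For each $i$ matched under $c_0$, use \ref{f1} to choose $c^i$ with $U_i(c^i)\le u_i(c_0(i))$. Every matched agent then gets at least her outside option. For the unmatched agents $i\ne k$, there are two cases. If $c\in\Sigma(s)$, take $c^i=c$, which lies in $C_i(s)$. Then \ref{ds3} says that no pair blocks $c_0$. Otherwise $c$ is a $P$-conjecture, and I take $c^i$ from \ref{f2}. An unmatched agent $i$ then strictly prefers $j$ to her outside option only if $j\notin R_i(s)$. So the members of a blocking pair in $N(s)\setminus\{k\}$ would insist on each other, which a $P$-conjecture excludes. \qed

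\section{Proof of Proposition \ref{prop:sharp}}

Let $\bar w\ge0$ be an upper bound on $w$. The payoff from matching in period $t$ is at most $d_t\bar w-\kappa_t$. This is at most $\bar w$, and it tends to $-\kappa_\infty$ if $d_\infty=0$ or $\kappa_\infty=\infty$. In either case Assumption \ref{ass} holds and Theorem \ref{thm:main} applies.

Suppose now that $d_\infty>0$ and $\kappa_\infty<\infty$. The numbers
\[
\ell_t=(d_t-\kappa_t)-(d_{t+1}-\kappa_{t+1})
\]
are nonnegative and summable. Let $p_{t+1}=\eta(\ell_t+2^{-t})$ for $t\ge1$, where $\eta>0$ is chosen so that $\sum_{t\ge2}p_t=1/2$. Choose $H>1$ with $\eta d_\infty(H-1)\ge1$.

Agents $a$ and $b$ arrive in period 1. Agent $b'$ arrives in period $t\ge2$ with probability $p_t$, and never arrives with probability $1/2$. Both $b$ and $b'$ are always compatible with $a$ and have utility $1$ for her, while $w_a(b)=1$ and $w_a(b')=H$. Let $s^t$ be the period-$t$ state in which $a$ and $b$ are waiting and $b'$ has not arrived. Suppose $\Sigma$ is self-enforcing and $\Sigma(s^1)\ne\emptyset$. Both realizations that can follow $s^t$ have positive probability, so \ref{ds1} and (ii) apply to both.

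First, if $b'$ arrives in period $t$ and finds $a$ waiting, every matching in $\Sigma$ gives $a$ exactly $d_tH-\kappa_t$. She cannot get more. If she gets less, then either $b'$ stays single, or the two match at a date $\tau$ with $(d_\tau,\kappa_\tau)\ne(d_t,\kappa_t)$. In both cases $b'$ gets less than $d_t-\kappa_t$, so \ref{ds3} fails.

Second, every matching in $\Sigma(s^t)$ has a finite \emph{deadline} $\tau\ge t$, at which $a$ matches with $b$ if $b'$ has not arrived. Suppose not, and consider its continuation at $s^r$ as $r\to\infty$. Payoffs are bounded and the conditional probability that $b'$ will still arrive tends to zero. So the payoffs of $a$ and $b$ tend to $-\kappa_\infty$. Matching at once gives each of them $d_r-\kappa_r\ge d_\infty-\kappa_\infty$, so \ref{ds3} fails for large $r$.

Let $q_\tau=1-\sum_{r=2}^{\tau}p_r$. Evaluated in period 1, the payoff of $a$ with deadline $\tau$ is
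\[
F(\tau)=\sum_{r=2}^{\tau}p_r(d_rH-\kappa_r)+q_\tau(d_\tau-\kappa_\tau).
\]
This is strictly increasing, because
\[
F(\tau+1)-F(\tau)=p_{\tau+1}d_{\tau+1}(H-1)-q_\tau\ell_\tau\ge2^{-\tau}.
\]
Take a matching in $\Sigma(s^1)$ and let $\tau$ be its deadline. Its continuation at $s^\tau$ lies in $\Sigma(s^\tau)$ and matches $a$ with $b$. By the two observations above, every conjecture of $a$ at $s^\tau$ has some deadline $\tau'>\tau$, and it raises her payoff by $(F(\tau')-F(\tau))/q_\tau>0$. This contradicts \ref{ds2}. \qed

\section{Proof of Theorem \ref{thm:alg}}\label{app:alg}

Both parts use the characterization of $\D$ in Remark \ref{rem:D}.

\subsection{The algorithm}

The procedure $\textsc{Solve}(s)$ returns a matching from $s$. In period $T$ it runs deferred acceptance on complete lists. In earlier periods it starts with empty lists $L_k$, $k\in N(s)$, and repeats the following round.
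\begin{enumerate}
\item Let $\mu$ be the outcome of deferred acceptance on the current lists.
\item Let $m$ be the matching that forms $\mu$ and continues with $\textsc{Solve}(s[\mu,e])$ after each realization $e$.
\item For each $k$ unmatched under $\mu$, add to $L_k$ every $j\in N_k(s)$ with $u_k(j)>U_k(m)$.
\item If no list has grown, return $m$.
\end{enumerate}

I show by backward induction on the period that the output lies in $\D(s)$. In period $T$ it is statically stable, which suffices. Consider an earlier period. The lists are always truncations, so by (DA) each $\mu$ satisfies (iii). By the induction hypothesis, the matching $m$ of each round continues in $\D$. Thus $m\in M_\D(k,s)$ for every $k$ who is unmatched in that round.

Let $m$ be the output. For an unmatched agent, \ref{ds2} holds with $m$ itself. If $k$ is matched with $j$, then $j$ entered $L_k$ in an earlier round. The matching of that round is a conjecture for $k$ worth less than $u_k(j)$, so \ref{ds2} holds again. Finally, $u_k(j)>U_k(m)$ implies $j\in L_k$ for every $j\in N_k(s)$. For matched $k$ this is because $L_k$ is a truncation, and for unmatched $k$ it is because no list grew. So (DA) gives \ref{ds3}.

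The lists have at most $n^2/2$ entries in total, so a call has at most $n^2/2+1\le n^2$ rounds. A period-$t$ node of the tree is therefore called at most $n^{2(t-1)}$ times. Each call runs deferred acceptance at most $n^2$ times if $t<T$, and once if $t=T$. This gives at most $Kn^{2(T-1)}$ runs in all. The remaining work in a round is polynomial in the input. The recursion has depth $T\le K$, and each level stores one set of lists and one matching, so the space is polynomial.

\subsection{Hardness}

A \emph{sequential matching game} is a list of distinct firm--worker pairs $(f_1,g_1),\dots,(f_M,g_M)$, called offers. Each worker strictly ranks the firms that make her offers, and prefers any of them to being unmatched. The offers are taken in order. Offer $r$ is skipped if firm $f_r$ or worker $g_r$ is already matched. Otherwise $g_r$ accepts it, in which case the two are matched, or rejects it for good. Backward induction gives a unique subgame perfect equilibrium. \citet[Theorem 1.3]{kyy} prove that deciding whether the first offer is accepted in this equilibrium is PSPACE-complete, even when each firm and each worker appears in at most three offers.

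Given such a game, I build an economy with $T=2M$ and common discount factor $1/2$. The workers are on side $A$ and arrive in period 1. For each offer $r$, an agent $x_r$ arrives on side $B$ in period $2r-1$, and an agent $y_r$ arrives on side $A$ in period $2r$. Let $r^-$ and $r^+$ be the previous and next offers of firm $f_r$, when they exist. Let $\rho_r\in\{1,2,3\}$ represent each worker's ranking of her offers, with higher numbers for better firms. The compatible partners and utilities are
\begin{align*}
x_r&:\ y_{r^-}\,(4),\ y_r\,(3),\ g_r\,(2);\\
y_r&:\ x_r\,(2),\ x_{r^+}\,(1);\\
g&:\ x_r\,(4^r\rho_r)\ \text{ for each $r$ with $g_r=g$}.
\end{align*}
All other utilities are $-1$. The economy can be written down in polynomial time.

A position of the game before offer $r$ consists of the set $W$ of unmatched workers and the set $F$ of matched firms. Let $s(r,W,F)$ be the period-$(2r-1)$ state whose agents are the workers in $W$, the agent $x_r$, and, for each firm in $F$, the agent $y_{r'}$, where $r'$ is that firm's last offer before $r$. For $r=M+1$ there is no $x_r$ and the market is closed.

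\emph{Claim.} There is exactly one dynamically stable matching from $s(r,W,F)$. If a worker accepts offer $r'$ in the equilibrium from the corresponding position, it matches her with $x_{r'}$ in period $2r'-1$. It leaves the other workers single.

The claim is trivial for $r=M+1$. Suppose it holds for $r+1$. In periods $2r-1$ and $2r$, the only side-$B$ agent who can be present is $x_r$. I use the following observation twice. Suppose that $x_r$ and another available agent are each other's unique best partner among those present or yet to arrive. Since delay is costly, \ref{ds3} forces them to match at once. Conversely, this match followed by a dynamically stable continuation is dynamically stable. Indeed, $x_r$ is in no blocking pair, the unmatched agents can conjecture the matching itself, and the two matched agents can conjecture that nobody matches today, followed by any dynamically stable continuation. Such a continuation exists by part 1.

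Consider first period $2r$, with $y_{r^-}$ absent. If $x_r$ is present, the observation matches her with $y_r$. If she is not, nobody can match and $y_r$ stays. Thus $y_r$ is carried into the next period exactly when $x_r$ matched in period $2r-1$. Now consider period $2r-1$. There are three cases.

\begin{enumerate}
\item $f_r\in F$. Then $y_{r^-}$ is present and $x_{r^-}$ is not, so the observation matches $y_{r^-}$ with $x_r$. Two periods later the state is $s(r+1,W,F)$. This agrees with the game, where the offer is skipped.

\item $f_r\notin F$ and $g_r\notin W$. No compatible pair is present, and $x_r$ matches with $y_r$ in period $2r$. Again the economy reaches $s(r+1,W,F)$ and the offer is skipped.

\item $f_r\notin F$ and $g_r\in W$. The only compatible pair is $(g_r,x_r)$. By the induction hypothesis, exactly two matchings continue in $\D$. The first, $m^{\mathrm{acc}}$, matches this pair and leads to $s(r+1,W\setminus\{g_r\},F\cup\{f_r\})$. The second, $m^{\mathrm{rej}}$, does not, and leads to $s(r+1,W,F)$. The only conjecture of $g_r$, and of $x_r$, is $m^{\mathrm{rej}}$. Every other agent is unmatched today under both matchings, so \ref{ds2} holds for her.

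Agent $x_r$ gets $2$ under $m^{\mathrm{acc}}$ and $3/2$ under $m^{\mathrm{rej}}$. Worker $g_r$ gets $4^r\rho_r$ under $m^{\mathrm{acc}}$. Under $m^{\mathrm{rej}}$ she gets $2^{-2(r'-r)}4^{r'}\rho_{r'}=4^r\rho_{r'}$ if she later accepts offer $r'$, and $0$ if she accepts none. So she ranks the two matchings strictly, and in the same way as she ranks accepting and rejecting in the game. If she prefers to accept, then $m^{\mathrm{rej}}$ violates \ref{ds3} and $m^{\mathrm{acc}}$ is dynamically stable. Otherwise $m^{\mathrm{acc}}$ violates \ref{ds2} and $m^{\mathrm{rej}}$ is dynamically stable.
\end{enumerate}

This proves the claim. In particular, the economy has a unique dynamically stable matching, and it pairs $g_1$ with $x_1$ if and only if the first offer is accepted in equilibrium. \qed

\end{document}
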